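\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Invariant probability measures on holomorphic functions on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivrii and Kreitner recently found the slowest growth of a random non-constant holomorphic function on the unit disk whose law is preserved by all automorphisms. We take up this problem on an arbitrary bounded symmetric domain $\Omega$, and prove that such a random function exists if and only if some irreducible factor of $\Omega$ is a ball.

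If $\Omega$ has a ball factor of dimension at most three, the growth $\log M_f(R)=O_f(G(R))$ can be achieved exactly when $\int_1^\infty (R/G(R))\,dR<\infty$. For balls of higher dimension, this condition is still necessary, and $G(R)=\exp((\log R)^{2+\varepsilon})$ can be achieved.

The main step is a Liouville theorem for irreducible domains of higher rank, which assumes neither a growth bound nor integrability. Its proof rests on an estimate for the complex Hessian of the mean exit time of Brownian motion from $\{|f|<t\}$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded symmetric domain. The group $\aut(\Omega)$ of biholomorphic self-maps acts on $\hol(\Omega,\C)$ by
$$
(T_gf)(z)=f(g(z)),\qquad g\in\aut(\Omega),\quad z\in\Omega.
$$
We give $\hol(\Omega,\C)$ the topology of locally uniform convergence, and call a Borel probability measure on it {\em non-trivial} if the constant functions form a null set. We ask when non-trivial invariant measures exist, and how slowly their typical functions can grow.

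Questions of this kind were first asked for entire functions, with translations in place of automorphisms. There, existence is due to Weiss \cite{weiss}. Buhovsky, Gl\"ucksam, Logunov and Sodin \cite[Theorem 1(B)]{BGLS} constructed a non-trivial translation-invariant measure such that, for almost every entire function $F$ and every $\varepsilon>0$,
\begin{equation}
\label{eq:BGLS}
\log\log\max_{|z|\le R}|F(z)|=o\bigl((\log R)^{2+\varepsilon}\bigr),\qquad R\to\infty.
\end{equation}
They also showed that the exponent $2$ cannot be lowered.

To measure growth on $\Omega$, we use its Harish-Chandra realization and let $M_f(R)$ be the maximum of $|f|$ over the points at Bergman distance at most $R$ from the origin. Given a non-decreasing function $G:[1,\infty)\to(0,\infty)$, we say that a measure has {\em growth $O(G)$} if
$$
\limsup_{R\to\infty}\frac{\log M_f(R)}{G(R)}<\infty\qquad\text{for almost every }f.
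$$
The first non-trivial invariant measure on the unit disk was found by Buhovsky, who lifted a holomorphic function from a punctured surface of finite area; see \cite{IK}. Ivrii and Kreitner \cite[Theorem 1.1]{IK} then proved that $\hol(\D,\C)$ carries a non-trivial $\aut(\D)$-invariant measure of growth $O(G)$ if and only if
\begin{equation}
\label{eq:criterion}
\int_1^\infty\frac{R}{G(R)}\,dR<\infty.
\end{equation}

Buhovsky's example has no direct analogue on an irreducible domain of dimension at least two, since by the Koecher principle, holomorphic functions on its finite-volume quotients are constant. In several variables, one therefore has to decide existence first. Recall that $\Omega$ is a product of irreducible domains, and that the irreducible domains of rank one are the unit balls $\B^n\subset\C^n$. The theorem of Ivrii and Kreitner is the case $\Omega=\B^1$ of our main result:

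\begin{theorem}
\label{main-thm}
Let $\Omega$ be a bounded symmetric domain. A non-trivial $\aut(\Omega)$-invariant probability measure on $\hol(\Omega,\C)$ exists if and only if some irreducible factor of $\Omega$ is a ball. Moreover:

{\em (i)} If such a measure has growth $O(G)$, then $G$ satisfies \eqref{eq:criterion}.

{\em (ii)} If $\Omega$ has a factor $\B^n$ with $n\le3$, then conversely, every non-decreasing $G$ satisfying \eqref{eq:criterion} admits such a measure of growth $O(G)$.

{\em (iii)} If $\Omega$ has a ball factor of any dimension, there is such a measure for which, almost surely, $\log\log M_f(R)=o((\log R)^{2+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

Most of the paper is devoted to the obstruction in higher rank. We write $\aut_0(\Omega)$ for the identity component of $\aut(\Omega)$.

\begin{theorem}
\label{liouville}
Let $\Omega$ be an irreducible bounded symmetric domain of rank at least two. Every $\aut_0(\Omega)$-invariant probability measure on $\hol(\Omega,\C)$ is concentrated on the constant functions.
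\end{theorem}

For integrable $f(0)$, this conclusion holds in every rank and is essentially Garnett's Liouville theorem for foliations \cite{garnett}; see also Feres and Zeghib \cite{FZ}. Theorem \ref{liouville} allows arbitrary tails. We prove it by passing from $f$ to a bounded function $u$, the discounted mean exit time from $\{|f|<t\}$. In Section \ref{sec:hessian}, we show that in higher rank, the complex Hessian of a stationary function controls its gradient in the mean, after smoothing. In Section \ref{sec:exit}, we bound the complex Hessian of $u$ independently of $t$. In Section \ref{sec:necessity}, we see that the gradient must nevertheless be large when $t$ is large.

Parts (i)--(iii) of Theorem \ref{main-thm} rely on the two one-variable theorems quoted above. For (ii) and (iii), we transfer them to the ball in Section \ref{sec:construction}, using ball quotients found by Livn\'e, Deraux and Kazhdan.

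\begin{remark}
(i) Applied to the normalized Haar measure on $\Gamma\backslash\aut_0(\Omega)$ for a lattice $\Gamma$, Theorem \ref{liouville} recovers the fact that holomorphic functions on $\Gamma\backslash\Omega$ are constant. It can be viewed as a Koecher principle for arbitrary probability preserving actions.

(ii) One case is left open: we do not know whether \eqref{eq:criterion} is sufficient when all ball factors have dimension at least four. By Lemma \ref{transfer}, it is sufficient on $\B^n$ as soon as one compact quotient of $\B^n$ maps holomorphically onto a curve of genus at least two. A stronger necessary condition on $\B^n$ would thus rule out all such maps. To our knowledge, their existence for $n\ge4$ is an open problem; compare \cite{deraux}.
\end{remark}

\section{Equivariant functions}
\label{sec:equivariant}

In Sections \ref{sec:equivariant}--\ref{sec:exit}, the domain $\Omega\subset\C^n$ is irreducible of rank at least two, and $\mu$ is an ergodic $\aut_0(\Omega)$-invariant probability measure on $\hol(\Omega,\C)$. The letter $C$ denotes constants that depend only on $\Omega$. We need three classical facts; see \cite{mok-book} for the first two and \cite{BHV} for the third.

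\begin{enumerate}
\item[(F1)] The group $\aut_0(\Omega)$ is transitive on $\Omega$. The stabilizer $K$ of the origin is a compact connected group of linear maps. It contains the rotations $z\mapsto e^{i\theta}z$ and acts irreducibly on $\C^n$.

\item[(F2)] (Polydisk theorem.) There is a holomorphic embedding $\iota:\D^2\to\Omega$ with $\iota(0)=0$ such that for every $m\in\aut(\D)\times\aut(\D)$, some $g\in\aut_0(\Omega)$ satisfies $\iota\circ m=g\circ\iota$.

\item[(F3)] (Property (T).) There is a compact set $\Sigma\subset\aut_0(\Omega)$ such that
$$
\|\xi\|\le C\sup_{g\in\Sigma}\|\pi(g)\xi-\xi\|
$$
for every vector $\xi$ in every unitary representation $\pi$ of $\aut_0(\Omega)$ without non-zero invariant vectors.
\end{enumerate}

Distances, norms, the volume $dV$, the K\"ahler form $\omega$ and the Laplacian $\Delta$ refer to the Bergman metric. We set $d^c=i(\bar\partial-\partial)$. If $\theta_1,\dots,\theta_n$ are the eigenvalues of $dd^cu$ with respect to $\omega$, then $\Delta u=\sum\theta_j$, and we write $|dd^cu|^2=\sum\theta_j^2$.

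A function $u=u_f(z)$, jointly measurable in $f$ and $z$, is {\em equivariant} if $u_{f\circ g}=u_f\circ g$ for all $g\in\aut_0(\Omega)$. Equivariant vector fields are defined in the same way. The law of $u(z)$ does not depend on $z$, and we denote its mean by $\E u$. When we call $u$ {\em bounded}, the bound is understood to be independent of $f$.

Let $\chi\in C_c^\infty(\Omega)$. If $u$ is an integrable equivariant function and $X$ is an integrable equivariant vector field, then
\begin{equation}
\label{eq:mean-zero}
\E\int u\,\Delta\chi\,dV=0,\qquad\E\int\langle\nabla\chi,X\rangle\,dV=0.
\end{equation}
Indeed, $\E u$ is constant, while $\E X$ is an invariant vector field, which must vanish because $K$ contains $z\mapsto-z$.

Property (T) yields a Poincar\'e inequality in $L^1$. The passage from $L^2$ to $L^1$ by the Mazur map is standard; compare \cite{BFGM}.

\begin{lemma}
\label{poincare}
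Let $u$ be a bounded, locally Lipschitz, real equivariant function, and let $c$ be a median of $u(0)$. Then $\E|u-c|\le C\,\E|\nabla u|$.
\end{lemma}

\begin{proof}
By Rademacher's theorem and invariance, $u$ is almost surely differentiable at any given point. Integrating along a geodesic and using Fubini's theorem, we get
$$
\E|u(z)-u(0)|\le d(0,z)\,\E|\nabla u|.
$$
The function $s(x)=\sgn(x)|x|^{1/2}$ satisfies $|s(x)-s(y)|^2\le2|x-y|$. Put $\xi=s(u(0)-c)\in L^2(\mu)$. As $0$ is a median of $\xi$, we have $(\E\xi)^2\le\var\xi$. By ergodicity, (F3) applies to $\xi-\E\xi$, so
$$
\E|u-c|=\E\xi^2\le2\var\xi\le C\sup_{g\in\Sigma}\E|u(g(0))-u(0)|\le C\,\E|\nabla u|.\qedhere
$$
\end{proof}

\section{A Hessian inequality in higher rank}
\label{sec:hessian}

We now bound the gradient by the complex Hessian. We differentiate along one factor of a bidisk and study the result as a function of the other factor. This idea comes from Mok's proof of Hermitian metric rigidity \cite{mok}.

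\begin{lemma}
\label{hessian-smooth}
Let $u$ be a smooth real equivariant function which is bounded together with each of its covariant derivatives. Then
$$
\E|\nabla u|\le C\,\E\bigl(|dd^cu|+|\nabla dd^cu|\bigr).
$$
\end{lemma}

\begin{proof}
After subtracting a constant, we may assume by Lemma \ref{poincare} that $\E|u|\le C\,\E|\nabla u|$. Fix $\varepsilon>0$ and set
$$
H=|dd^cu(0)|+|\nabla dd^cu(0)|,\qquad W=\varepsilon+|u(0)|+|\nabla u(0)|.
$$

{\em Step 1.} Let $v=u\circ\iota$, a function of $(\zeta_1,\zeta_2)\in\D^2$. For $\zeta\in\D$, define
$$
a(\zeta)=\frac{\partial v}{\partial\zeta_1}(0,\zeta),\qquad b(\zeta)=v(0,\zeta),\qquad Q=\bigl(\varepsilon^2+|a|^2+b^2\bigr)^{1/2}.
$$
In this step, $\partial$ and $\bar\partial$ denote derivatives in $\zeta$. Since $dd^cv=\iota^*dd^cu$,
\begin{equation}
\label{eq:errors}
|\bar\partial a|+|\partial\bar\partial a|+|\partial\bar\partial b|\le CH\qquad\text{at }\zeta=0.
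\end{equation}
Applying (F2) to automorphisms that move only the second coordinate, we see that the law of $(a(\zeta),b(\zeta))$ does not depend on $\zeta$. Hence $\E Q(\zeta)$ is constant. The bounds on the derivatives of $u$ allow us to differentiate under the expectation, which gives $\E\,\partial\bar\partial Q(0)=0$.

Write $Z=(\operatorname{Re}a,\operatorname{Im}a,b)\in\mathbb R^3$. Then
$$
\partial\bar\partial Q=\frac{Z\cdot\partial\bar\partial Z}{Q}+\frac{Q^2|\bar\partial Z|^2-|Z\cdot\bar\partial Z|^2}{Q^3}.
$$
Since $Q\ge|Z|$, Lagrange's identity shows that the second numerator is at least
$$
\sum_{i<j}|Z_i\bar\partial Z_j-Z_j\bar\partial Z_i|^2\ge\tfrac12|b\,\bar\partial a-a\,\bar\partial b|^2.
$$
From now on, all functions are evaluated at the origin. Taking expectations and using \eqref{eq:errors}, we find
\begin{equation}
\label{eq:wronskian}
\E\,\frac{|b\,\bar\partial a-a\,\bar\partial b|^2}{Q^3}\le C\,\E H.
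\end{equation}

{\em Step 2.} Let $x=|a\,\bar\partial b|$. We claim that
\begin{equation}
\label{eq:pointwise}
\frac{x^2}{W^3}\le C\,\frac{|b\,\bar\partial a-a\,\bar\partial b|^2}{Q^3}+CH.
\end{equation}
If $|b\,\bar\partial a|\le x/2$, then $x\le2|b\,\bar\partial a-a\,\bar\partial b|$, and the claim follows from $Q\le CW$. Otherwise, $x\le2|b\,\bar\partial a|\le CWH$ by \eqref{eq:errors}. As we always have $x\le CW^2$, this gives $x^2\le CW^3H$, and the claim follows again.

Let $\ell$ be the $(1,0)$-part of $du(0)$, a complex linear functional on $\C^n$, and let $e_j=(\partial\iota/\partial\zeta_j)(0)\ne0$. Since $u$ is real, $x=|\ell(e_1)\ell(e_2)|$. By \eqref{eq:wronskian} and \eqref{eq:pointwise},
\begin{equation}
\label{eq:two-directions}
\E\,\frac{|\ell(e_1)\ell(e_2)|^2}{W^3}\le C\,\E H.
\end{equation}

{\em Step 3.} Replacing $f$ by $f\circ k$ with $k\in K$ preserves $\mu$ and $W$, and turns $\ell$ into $\ell\circ k$. Thus \eqref{eq:two-directions} also holds with $ke_1,ke_2$ in place of $e_1,e_2$.

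If $\ell\ne0$, then by irreducibility, neither of the real-analytic functions $k\mapsto\ell(ke_j)$ vanishes identically. As $K$ is connected, neither does their product. By compactness of the unit sphere and homogeneity,
$$
|\ell|^4\le C\int_K|\ell(ke_1)\ell(ke_2)|^2\,dk\qquad\text{for all }\ell.
$$
Averaging \eqref{eq:two-directions} over $K$ therefore gives $\E\bigl[|\nabla u|^4/W^3\bigr]\le C\,\E H$. By H\"older's inequality,
$$
\E|\nabla u|\le\biggl(\E\frac{|\nabla u|^4}{W^3}\biggr)^{1/4}(\E W)^{3/4}\le C\,(\E H)^{1/4}\bigl(\varepsilon+\E|\nabla u|\bigr)^{3/4}.
$$
Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

The functions we have in mind are only locally Lipschitz, so we need to smooth them. Let $D_r$ denote the Euclidean ball of radius $r$ about the origin, and $B(0,r)$ the Bergman ball. Fix $r>0$ and $0<\delta<1$ with $\overline{D_{3r}}\subset\Omega$ and $B(0,2\delta)\subset D_r$. Fix also a smooth kernel $q(z,w)\ge0$ which depends only on $d(z,w)$, vanishes when $d(z,w)\ge\delta$, and satisfies $\int q(z,w)\,dV(w)=1$. For a function $u$ and a measure $\sigma$, put
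$$
Su(z)=\int q(z,w)u(w)\,dV(w),\qquad S\sigma(z)=\int q(z,w)\,d\sigma(w).
$$
Any two points of $\Omega$ are interchanged by an isometry, so $\Delta_zq=\Delta_wq$. Consequently, $S$ commutes with $\Delta$. For the operator $dd^c$, we use the following substitute:

\begin{lemma}
\label{smoothing}
Let $u$ be a continuous real function on $\Omega$ such that the current $dd^cu$ has measure coefficients. If $N$ is the mass of $dd^cu$ on $D_{3r}$, then
$$
|dd^cSu(0)|+|\nabla dd^cSu(0)|\le CN.
$$
\end{lemma}

\begin{proof}
We first approximate $u$ by a pluriharmonic function. Restrict the Euclidean Laplacian of $u$ to $D_{3r}$ and let $u_1$ be its Newtonian potential. Then $\|u_1\|_{L^1(D_{3r})}\le CN$, and $u_2=u-u_1$ is harmonic in the Euclidean sense on $D_{3r}$. Let $\varphi$ be a smooth radial function of integral one supported in $D_r$. By the mean value property,
$$
|dd^cu_2|=|\varphi*dd^cu-(dd^c\varphi)*u_1|\le CN\qquad\text{on }D_r.
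$$
Expand $u_2=\sum_{k,l\ge0}P_{kl}$, where $P_{kl}$ is a harmonic polynomial that is homogeneous of degree $k$ in $z$ and of degree $l$ in $\bar z$. The terms are orthogonal in $L^2(D_r)$, see \cite[Section 12.2]{rudin}. The operator $\mathcal L=\sum_{i,j}z_i\bar z_j\,\partial^2/\partial z_i\partial\bar z_j$ multiplies $P_{kl}$ by $kl$. The function $h=\sum_{kl=0}P_{kl}$ is pluriharmonic on $D_r$, and
$$
\|u_2-h\|_{L^2(D_r)}\le\|\mathcal Lu_2\|_{L^2(D_r)}\le CN.
$$
It follows that $\|u-h\|_{L^1(D_r)}\le CN$.

Next, we check that $Sh=h$ on $B(0,\delta)$. Write a point of this ball as $g(0)$. The average of $h\circ g$ over the rotations $w\mapsto e^{i\theta}w$ is pluriharmonic on $B(0,\delta)$. It equals $h(g(0))$ near the origin, and hence on the whole ball. Since $q(0,w)\,dV(w)$ is rotation-invariant,
$$
Sh(g(0))=\int q(0,w)\,h(g(w))\,dV(w)=h(g(0)).
$$
Thus $dd^cSu=dd^cS(u-h)$ near the origin. The derivatives of $S(u-h)$ at the origin, up to order three, are bounded by $C\|u-h\|_{L^1(D_r)}\le CN$.
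\end{proof}

If $u$ is bounded and equivariant, then $Su$ satisfies the hypotheses of Lemma \ref{hessian-smooth}. Combining the two lemmas, we obtain:

\begin{corollary}
\label{hessian}
Let $u$ be a bounded, continuous, real equivariant function such that $dd^cu$ has measure coefficients, with mass $N$ on $D_{3r}$. Then $\E|\nabla Su|\le C\,\E N$.
\end{corollary}

\section{Exit times from sublevel sets}
\label{sec:exit}

In this section, we assume in addition that $\mu$ is non-trivial. We call $t>0$ {\em regular} if, almost surely, $df$ does not vanish on $\{|f|=t\}$. By the theorems of Sard and Fubini, almost every $t$ is regular. Fix a regular $t$ and put
$$
U=\{z\in\Omega:|f(z)|<t\},\qquad p=\mu\{|f(0)|\ge t\}.
$$
Almost surely, $\partial U=\{|f|=t\}$ is a smooth hypersurface, possibly empty.

We note that $p>0$. Otherwise, by invariance, $|f|\le t$ on $\Omega$ almost surely. Applying \eqref{eq:mean-zero} to $|f|^2$ and using $\Delta|f|^2=2|\nabla f|^2$, we would find that $f$ is almost surely constant.

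Let $\tau$ be the exit time from $U$ of the diffusion with generator $\Delta$, and let $\mathbf E_z$ denote the expectation over paths starting at $z$, with $f$ fixed. For $\lambda>0$, we define an equivariant function by
$$
u(z)=\mathbf E_z\int_0^\tau e^{-\lambda s}\,ds.
$$
It takes values in $[0,1/\lambda]$ and vanishes outside $U$. It solves $\Delta u=\lambda u-1$ in $U$ with zero boundary values, so by local elliptic regularity, $u|_U$ is smooth up to the boundary. In particular, $u$ is locally Lipschitz on $\Omega$. We will not need any uniform control on the geometry of $\partial U$.

Set $\psi=\one_U(1-\lambda u)$, so that $0\le\psi\le1$. Let $\sigma$ be the surface measure on $\partial U$ multiplied by the inner normal derivative of $u$; this is a positive measure. If $\nu$ is the inner unit conormal, then $du=|\nabla u|\,\nu$ and $d^cu=|\nabla u|\,\nu^c$ along $\partial U$, where $\nu^c$ is the conjugate covector. In the sense of currents,
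\begin{equation}
\label{eq:currents}
dd^cu=\one_U\,dd^cu+(\nu\wedge\nu^c)\,\sigma,\qquad\Delta u=\sigma-\psi\,dV.
\end{equation}
Here the form $\nu\wedge\nu^c$ has eigenvalues $1,0,\dots,0$. The second identity and \eqref{eq:mean-zero} give
\begin{equation}
\label{eq:flux}
\E\sigma=(\E\psi)\,dV.
\end{equation}

\begin{lemma}
\label{energy}
We have $\E|\nabla u|^2\le\E u\le C/p^2$. In particular, $\E\psi\to1-p$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Since $u$ vanishes on $\partial U$, the identity $\Delta(u^2)=2|\nabla u|^2-2u\psi$ holds on $\Omega$ in the sense of distributions. By \eqref{eq:mean-zero},
$$
\E|\nabla u|^2=\E[u\psi]\le\E u<\infty.
$$
Let $c$ be a median of $u(0)$. As $u(0)=0$ with probability at least $p$, we have $pc\le\E|u-c|$. By Lemma \ref{poincare},
$$
\E u\le c+\E|u-c|\le\frac Cp\,\E|\nabla u|\le\frac Cp\,(\E u)^{1/2},
$$
so $\E u\le C/p^2$. Finally, $\E\psi=1-p-\lambda\,\E u$.
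\end{proof}

The next lemma says that inside $U$, the whole complex Hessian of $u$ has the same mean square as its trace. It is a stationary version of an integral formula of Reilly type for compact domains in K\"ahler manifolds; see Wang \cite{wang}. There is no boundary term because $\partial U$ is Levi-flat.

\begin{lemma}
\label{reilly}
We have $\E\bigl[\one_U|dd^cu|^2\bigr]=\E[\psi^2]\le1$.
\end{lemma}

\begin{proof}
{\em Step 1.} We first work with a fixed $f$. On $\overline U$, consider the smooth form
$$
\beta=d^cu\wedge dd^cu\wedge\frac{\omega^{n-2}}{(n-2)!}.
$$
In terms of the eigenvalues $\theta_j$ of $dd^cu$,
$$
d\beta=\sum_{i\ne j}\theta_i\theta_j\,dV=\bigl(\psi^2-|dd^cu|^2\bigr)\,dV\qquad\text{in }U.
$$
We claim that $\beta$ pulls back to zero on $\partial U$. Near $\partial U$, the function $\rho=\log|f/t|$ is a pluriharmonic defining function. Hence the pullback $\alpha$ of $d^c\rho$ to $\partial U$ is closed. At points of $\partial U$, we have $du=s\,d\rho$ for a smooth function $s$ on $\partial U$, and therefore $d^cu=s\,d^c\rho$. The pullback of $d^cu\wedge dd^cu$ is then
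$$
s\alpha\wedge d(s\alpha)=s\,\alpha\wedge ds\wedge\alpha=0,
$$
which proves the claim.

Let $X$ be the vector field on $U$ whose contraction with $dV$ is $\beta$, extended by zero to $\Omega$. It is equivariant and satisfies $|X|\le C\,\one_U|\nabla u|\,|dd^cu|$. By Stokes' theorem, for every $\chi\in C_c^\infty(\Omega)$,
\begin{equation}
\label{eq:stokes}
\int_U\chi\,\bigl(|dd^cu|^2-\psi^2\bigr)\,dV=\int_Ud\chi\wedge\beta=\int\langle\nabla\chi,X\rangle\,dV.
\end{equation}

{\em Step 2.} Before averaging over $f$, we must check that $X$ is integrable. Apply \eqref{eq:stokes} to $\chi^2$. For fixed $f$, all the integrals are finite, so after using the Cauchy--Schwarz inequality, we can absorb the Hessian term on the right to get
$$
\int_U\chi^2|dd^cu|^2\,dV\le2\int\chi^2\,dV+C\int|\nabla\chi|^2|\nabla u|^2\,dV.
$$
By Lemma \ref{energy}, the right side has finite expectation. Thus $\E[\one_U|dd^cu|^2]$ is finite, and so is $\E|X|$. Taking expectations in \eqref{eq:stokes} and using \eqref{eq:mean-zero} completes the proof.
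\end{proof}

By \eqref{eq:currents}, \eqref{eq:flux} and Lemma \ref{reilly}, the expected mass of $dd^cu$ on $D_{3r}$ is at most $2V(D_{3r})$. Corollary \ref{hessian} now shows:

\begin{corollary}
\label{uniform-gradient}
We have $\E|\nabla Su|\le C$, where $C$ does not depend on $t$ or $\lambda$.
\end{corollary}

\section{Necessary conditions}
\label{sec:necessity}

The negative part of $\Delta u$ is spread over $U$, while the positive part sits on $\partial U$. When $t$ is large, a typical point is far from $\partial U$, so $\nabla u$ has to carry mass over a long distance. We show that this is incompatible with Corollary \ref{uniform-gradient}.

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose the theorem fails. The non-constant functions form an invariant open set, so by ergodic decomposition, there is a non-trivial ergodic invariant measure $\mu$.

Fix $R>1$ and choose a regular $t$ so large that $\mu\{M_f(R)\ge t\}\le1/4$. Then $p\le1/4$, and by Lemma \ref{energy}, we can choose $\lambda$ so that $\E\psi\ge1/2$. Consider
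$$
\eta(z)=\max\bigl\{R-d(z,\Omega\setminus U),\,0\bigr\},
$$
with $\eta=0$ if $U=\Omega$. This function is equivariant and $1$-Lipschitz, with values in $[0,R]$. Since $\eta(0)>0$ implies $M_f(R)\ge t$, we have $\E\eta\le R/4$.

By \eqref{eq:currents}, $\Delta Su=S\sigma-S\psi$. The function $S\sigma$ is non-negative and has mean $\E\psi$ by \eqref{eq:flux}. It is supported within distance $\delta<1$ of $\partial U$, where $\eta\ge R-1$. As $0\le S\psi\le1$,
$$
\E[\eta\,\Delta Su]\ge(R-1)\,\E\psi-\E\eta\ge\frac R4-\frac12.
$$
On the other hand, applying \eqref{eq:mean-zero} to the bounded Lipschitz vector field $\eta\nabla Su$ and then using Corollary \ref{uniform-gradient}, we get
$$
\E[\eta\,\Delta Su]=-\E\langle\nabla\eta,\nabla Su\rangle\le\E|\nabla Su|\le C.
$$
Since $C$ depends only on $\Omega$, this is a contradiction for large $R$.
\end{proof}

We now return to a general domain $\Omega=\Omega_1\times\dots\times\Omega_m$ with irreducible factors $\Omega_i$. Its Bergman metric is the product metric, and $\aut_0(\Omega)=\prod\aut_0(\Omega_i)$ is a normal subgroup of finite index in $\aut(\Omega)$. For $L>0$, put
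$$
G_L(R)=G(\max\{1,LR\}).
$$
A change of variables shows that $G_L$ satisfies \eqref{eq:criterion} if and only if $G$ does. In particular, the normalization of the metric plays no role.

\begin{proof}[Proof of necessity in Theorem \ref{main-thm}]
Let $\mu$ be a non-trivial $\aut(\Omega)$-invariant measure. The critical set of a non-constant holomorphic function has volume zero, so by invariance and Fubini's theorem, $df(0)\ne0$ almost surely.

The restriction of $f$ to the copy of $\Omega_i$ through the origin has an $\aut_0(\Omega_i)$-invariant law. If $\Omega_i$ has rank at least two, this restriction is almost surely constant by Theorem \ref{liouville}. Hence some factor is a ball, and for some coordinate vector $e$ of a ball factor, $df(0)(e)\ne0$ with positive probability.

For (i), suppose that $\mu$ has growth $O(G)$, and let $F(\zeta)=f(\zeta e)$ for $\zeta\in\D$. Every automorphism of a coordinate disk extends to the ball, so the law of $F$ is $\aut(\D)$-invariant. The embedding $\zeta\mapsto\zeta e$ is Lipschitz for the invariant metrics, so $M_F(R)\le M_f(LR)$ for a constant $L$. Conditioning on the invariant event that $F$ is non-constant, we obtain a non-trivial invariant measure on $\hol(\D,\C)$ of growth $O(G_L)$. By \cite[Theorem 1.1]{IK}, $G_L$ satisfies \eqref{eq:criterion}, and therefore so does $G$.
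\end{proof}

\section{Constructing invariant measures}
\label{sec:construction}

It remains to prove (ii) and (iii). It is enough to do so when $\Omega$ is a ball. Indeed, an invariant random function on a ball factor defines a random function $f$ on $\Omega$ with the same $M_f$, whose law is $\aut_0(\Omega)$-invariant. Choose a representative that fixes the origin in each coset of $\aut_0(\Omega)$ in $\aut(\Omega)$. Pre-composing $f$ with an independent, uniformly chosen representative makes its law $\aut(\Omega)$-invariant and does not change $M_f$.

On the ball, we pull back a random function of one variable and then average over a compact quotient. The averaging is the same device as in Buhovsky's example. Below, $(Y,A)$ is either the hyperbolic disk with the group $\aut(\D)$, or the Euclidean plane with the group of translations. The quantity $M_F$ is defined using the metric of $Y$.

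\begin{lemma}
\label{transfer}
Let $\Gamma\subset\aut(\B^n)$ be a cocompact lattice and let $h:\B^n\to Y$ be a non-constant holomorphic map. Suppose that for every $\gamma\in\Gamma$, there is an $a_\gamma\in A$ with $h\circ\gamma=a_\gamma\circ h$. Then there is a constant $L$ with the following property. For every random holomorphic function $F$ on $Y$ with a non-trivial $A$-invariant law, one can construct a random holomorphic function $f$ on $\B^n$ with a non-trivial $\aut(\B^n)$-invariant law, such that
$$
M_f(R)\le M_F(LR),\qquad R\ge1.
$$
\end{lemma}

\begin{proof}
Fix a relatively compact Borel fundamental domain for the left action of $\Gamma$ on $\aut(\B^n)$. Sample $g$ from the normalized Haar measure on this domain, independently of $F$, and set
$$
f=F\circ h\circ g.
$$
Since $h$ is an open map, $f$ is almost surely non-constant.

For a fixed $g$, let $\mu_g$ be the law of $F\circ h\circ g$. As $F\circ a_\gamma$ has the same law as $F$, we have $\mu_{\gamma g}=\mu_g$. The law of $f$ is therefore
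$$
\mu=\int_{\Gamma\backslash\aut(\B^n)}\mu_g\,dg.
$$
Pre-composition with $g'\in\aut(\B^n)$ sends $\mu_g$ to $\mu_{gg'}$. Since $dg$ is invariant under right translations, $\mu$ is invariant.

The group $A$ acts by isometries, so the norm of $dh$ is $\Gamma$-invariant and hence bounded. Thus $h$ is Lipschitz. As $g(0)$ stays in a fixed compact set, there is a constant $L$ such that $h\circ g$ maps $B(0,R)$ into the ball of radius $LR$ about the origin of $Y$ for all $R\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
For $n=1$, this is \cite[Theorem 1.1]{IK}. For $n=2$ and $n=3$, there are a cocompact lattice $\Gamma\subset\aut(\B^n)$, a homomorphism from $\Gamma$ to a cocompact Fuchsian group, and a non-constant holomorphic map $h:\B^n\to\D$ which is equivariant with respect to this homomorphism. This is \cite[Theorem 3.1(iv),(v)]{deraux}. The two-dimensional examples go back to Livn\'e \cite{livne}. The three-dimensional one is Deraux's forgetful map between the Deligne--Mostow quotients with weights $(3,3,3,3,3,1)/8$ and $(3,3,3,7)/8$.

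Let $L$ be the constant that Lemma \ref{transfer} associates to $h$. If $G$ satisfies \eqref{eq:criterion}, then so does $G_{1/L}$. By \cite[Theorem 1.1]{IK}, there is a non-trivial invariant measure on $\hol(\D,\C)$ of growth $O(G_{1/L})$. Lemma \ref{transfer} turns it into a non-trivial invariant measure on $\hol(\B^n,\C)$ of growth $O(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(iii)]
For every $n\ge1$, there is a torsion-free cocompact lattice $\Gamma\subset\aut(\B^n)$ such that $\Gamma\backslash\B^n$ has positive first Betti number. For $n\ge2$, this is a theorem of Kazhdan \cite{kazhdan}; see also \cite[Chapter VIII]{BW}. By Hodge theory, the compact K\"ahler manifold $\Gamma\backslash\B^n$ carries a non-zero closed holomorphic $1$-form. Let $h:\B^n\to\C$ be a primitive of its lift. Then $h$ is non-constant, and $h\circ\gamma-h$ is constant for every $\gamma\in\Gamma$.

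We apply Lemma \ref{transfer} with $Y=\C$ to the random entire function $F$ from \eqref{eq:BGLS}. Almost surely, for every $\varepsilon>0$,
$$
\log\log M_f(R)\le\log\log M_F(LR)=o\bigl((\log R)^{2+\varepsilon}\bigr).
$$
(The left side is defined and positive for large $R$: the periods of a non-zero holomorphic $1$-form span $\C$ over $\mathbb R$, and if $f$ were bounded with positive probability, then conditioning on a bound and averaging $\Delta|f|^2$ as in Section \ref{sec:exit} would make it constant.) This proves (iii), and with it the existence statement in Theorem \ref{main-thm}.
\end{proof}

\end{document}
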